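\documentclass[reqno,10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts,bbm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[The generalized random directed forest: a short proof]{A short proof that the generalized random directed forest converges to the Brownian web.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Valle and Zuazn\'abar proved that a version of the Random Directed Forest, whose paths are not Markovian and may cross before they coalesce, converges under diffusive scaling to the Brownian web. We give a short proof under the same hypotheses. One bounded submartingale gives the tail of the coalescing time of two paths. From this tail and a fourth moment bound for one path, first moment estimates show that the whole forest is close, in the Hausdorff metric, to finitely many of its paths.
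\end{abstract}

\maketitle

\section{Introduction.}

The Brownian web, constructed as a random compact set of paths in \cite{finr}, is the scaling limit of many one-dimensional coalescing systems. Examples are random walks \cite{bmsv,nrs}, drainage networks \cite{cv} and directed forests \cite{csst,rss}; see \cite{sss} for a survey.

In the Random Directed Forest of R. Roy, K. Saha and A. Sarkar \cite{rss}, the sites of $\Z^2$ are independently open or closed, and a path jumps to an open site above it at minimal $L_1$ distance. Finding that site reveals part of the environment still ahead, so the paths are not Markovian. G. Valle and L. Zuazn\'abar \cite{vz} studied a variation in which a path picks at random one of the first $K$ distances at which there are open sites above it, and jumps to the highest open site at that distance. These paths can also cross each other. The main theorem of \cite{vz} is that the system still converges to the Brownian web.

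The proof in \cite{vz} builds renewal times for any finite number of paths. It bounds the coalescing time by a Skorohod embedding, with estimates on the overshoots and on the number of crossings. It then verifies the four conditions $I$, $B$, $E$ and $T$ of \cite{nrs}. Condition $I$ uses a coupling that is rebuilt at each renewal, and condition $T$ follows five paths at once.

Our aim is a simpler proof of the same theorem. We need renewal times for at most two paths, no embedding, and no count of crossings. Condition $I$ follows from a single resampling of the environment. In place of the other three conditions we show directly that finitely many paths approximate the forest. Apart from textbook probability, we quote only the construction of the Brownian web and of its state space.

Several of the ideas come from earlier work. Renewal times for these forests are from \cite{rss}, and the open column that forces a renewal is from \cite{vz}. Birkner, Gantert and Steiber \cite{bgst} bound a coalescing time with a function of linear growth that is superharmonic outside a finite set. Coupier, Saha, Sarkar and Tran \cite{csst} use a Laplace transform, and suggest applying it to crossing paths. We combine the two, with a function that is superharmonic at every positive integer, so that no excursions have to be considered. The induction for condition $I$ follows the plan of \cite{cv,rss}. Deducing the density of paths from the coalescing time is as in \cite{nrs}, and our dyadic argument is a form of the multiscale argument for random walks in \cite{bmsv}. Approximation by finitely many paths is the method of Berestycki, Garban and Sen \cite{bgs}, who apply it to random walks in a coarser topology.

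Section \ref{sec:main} contains the definitions and the theorem, and ends with the plan of the proof.

\section{The directed forest and the Brownian web.}\label{sec:main}

Fix $p\in(0,1)$ and $K\in\N=\{1,2,\dots\}$. A site is a point $u=(u(1),u(2))\in\Z^2$, and $u(2)$ is its height, or time. The environment $\omega=(U_v,W_v)_{v\in\Z^2}$ consists of two independent i.i.d.\ families:
\begin{enumerate}
\item[(i)] $W_v$ takes values in $\{1,\dots,K\}$, and $q:=\pr[W_v=1]>0$;
\item[(ii)] $U_v$ is uniform on $(0,1)$. The site $v$ is open if $U_v<p$, and closed otherwise.
\end{enumerate}
The $k$-th level of $u$ is
\[
L(u,k):=\{v\in\Z^2: v(2)>u(2),\ \|v-u\|_1=k\},
\]
and it is open if it contains an open site. Let $h(u)$ be the index of the $W_u$-th open level of $u$. Let $X[u]$ be the highest open site of $L(u,h(u))$, a tie being won by the larger value of $U$. The path $\pi^u:[u(2),\infty)\to\R$ is the function whose graph joins $u,X[u],X[X[u]],\dots$ by line segments; we say that it visits these sites. The Generalized Random Directed Forest (GRDF) is $\cX:=\{\pi^u:u\in\Z^2\}$. For $\gamma,\sigma>0$ put
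\[
\pi_n^u(t):=\frac{\pi^u(n^2\gamma t)}{n\sigma},\qquad \cX_n:=\{\pi^u_n:u\in\Z^2\}.
\]

We recall the setting of \cite{finr}. Let $\Phi(x,t):=\tanh(x)/(1+|t|)$. A path with starting time $t_0\in[-\infty,\infty]$ is a function $f:[t_0,\infty]\to[-\infty,\infty]$ such that $\Phi(f(t),t)$ is continuous. Write $\widehat f(t):=f(t\vee t_0)$. The space $\Pi$ of paths is complete for the distance
\[
d\big((f_1,t_1),(f_2,t_2)\big):=|\tanh t_1-\tanh t_2|\vee\sup_{t\ge t_1\wedge t_2}\big|\Phi(\widehat f_1(t),t)-\Phi(\widehat f_2(t),t)\big|.
\]
Let $\cH$ be the space of nonempty compact subsets of $\Pi$, with the Hausdorff metric $d_\cH$. For $\ell\in\N$ let $[x]_\ell$ be the point of $[-\ell,\ell]$ nearest to $x$. Since $\tanh$ is $1$-Lipschitz and $1-\tanh\ell\le1/\ell$,
\begin{equation}\label{metric}
d\big((f_1,t_1),(f_2,t_2)\big)\le\frac2\ell+\max\Big\{\big|[t_1]_\ell-[t_2]_\ell\big|,\ \sup_{|t|\le\ell}\big|[\widehat f_1(t)]_\ell-[\widehat f_2(t)]_\ell\big|\Big\}.
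\end{equation}

Coalescing Brownian motions from $z_1,\dots,z_m\in\R^2$ are defined by induction. The $m$-th path follows a standard Brownian motion from $z_m$, independent of the previous paths, until it meets one of them, and from then on it follows that path.

\begin{theorem}[{\cite[Theorem 2.1]{finr}}]\label{BW}
There is a random element $\cW$ of $\cH$, unique in law and called the Brownian web, such that:
\begin{enumerate}
\item[(i)] for each $z\in\R^2$, almost surely exactly one path $\cW_z\in\cW$ starts at $z$;
\item[(ii)] for all $z_1,\dots,z_m$, the paths $\cW_{z_1},\dots,\cW_{z_m}$ are coalescing Brownian motions;
\item[(iii)] for each countable dense $\mathcal D\subset\R^2$, almost surely $\cW$ is the closure of $\{\cW_z:z\in\mathcal D\}$.
\end{enumerate}
\end{theorem}

We prove the following two results of \cite{vz}. The first gives a meaning to the second.

\begin{proposition}\label{compact}
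For all $\gamma,\sigma>0$ and $n\ge1$, the closure $\overline{\cX}_n$ of $\cX_n$ in $(\Pi,d)$ is almost surely compact.
\end{proposition}

\begin{theorem}\label{goal}
There are $\gamma,\sigma>0$ for which $\overline{\cX}_n$ converges in distribution in $(\cH,d_\cH)$ to the Brownian web as $n\to\infty$.
\end{theorem}

For $z=(x,t)\in\R^2$ let $\theta_n^z:=\pi_n^u$, where $u=(\lfloor n\sigma x\rfloor,\lfloor n^2\gamma t\rfloor)$. We use an elementary criterion.

\begin{lemma}\label{criterion}
Theorem \ref{goal} holds if, for some $\gamma,\sigma>0$, the following conditions are satisfied.
\begin{enumerate}
\item[$(I)$] For all $z_1,\dots,z_m\in\Q^2$, the vector $(\theta_n^{z_1},\dots,\theta_n^{z_m})$ converges in distribution to coalescing Brownian motions from $z_1,\dots,z_m$.
\item[$(A)$] For each $\epsilon>0$ there is a finite set $\Gamma\subset\Q^2$ such that
\[
\limsup_{n\to\infty}\pr\big[d_\cH(\overline{\cX}_n,\{\theta_n^z:z\in\Gamma\})>\epsilon\big]\le\epsilon.
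\]
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $\Gamma$ preserves the bound in $(A)$. By Theorem \ref{BW}(iii) and the compactness of $\cW$, we may therefore assume that $\pr[d_\cH(\cW,\{\cW_z:z\in\Gamma\})>\epsilon]\le\epsilon$ as well. By $(I)$, the set $\{\theta_n^z:z\in\Gamma\}$ converges in distribution to $\{\cW_z:z\in\Gamma\}$. Hence $\limsup_n|\esp F(\overline{\cX}_n)-\esp F(\cW)|\le6\epsilon$ for every $1$-Lipschitz $F:\cH\to[-1,1]$.
\end{proof}

Section \ref{sec:renewal} defines the renewal times, treats a single path and proves Proposition \ref{compact}. Section \ref{sec:coal} bounds the coalescing time, and Section \ref{sec:I} proves condition $I$. Section \ref{sec:density} gives two estimates on the whole forest, from which Section \ref{sec:A} deduces condition $A$. The letter $C$ denotes finite constants that depend only on $p$, $K$ and the law of $W_v$.

\section{Renewal Times.}\label{sec:renewal}

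For $t\in\Z$ let $\cF_t$ be generated by the $U_v$ with $v(2)\le t$ and the $W_v$ with $v(2)<t$. The paths that start at height $t$ or above are independent of $\cF_t$, and up to translation their joint law does not depend on $t$. The same holds at a finite stopping time, as one sees by splitting according to its value. We call this the strong Markov property.

The jump from $v$ examines the triangle
\[
\Delta(v):=\{v\}\cup L(v,1)\cup\dots\cup L(v,h(v)),
\]
whose top has height $a(v):=v(2)+h(v)$. Changing the environment outside $\Delta(v)$ changes neither $\Delta(v)$ nor $X[v]$. For an integer $t\ge u(2)$ define
\[
Y_t^u:=\text{the first site $v$ visited by $\pi^u$ such that }a(v)>t.
\]
This is where the path has to wait if only the rows up to $t$ have been revealed. It is $\cF_t$-measurable and has height at most $t$. If $w=Y_t^u$, then
\begin{equation}\label{flow}
Y^u_{t'}=Y^w_{t'}\ \text{ for all integers }t'\ge t,\qquad \pi^u=\pi^w\ \text{ on }[t,\infty).
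\end{equation}
We call $t$ a \emph{renewal time} of $u$ if $Y_t^u$ has height exactly $t$, so that $Y_t^u=(\pi^u(t),t)$. Put
\[
R(u,t):=\sup_{u(2)\le r\le t}|\pi^u(r)-u(1)|.
\]

\begin{lemma}\label{renewal}
Let $u,v$ be sites, possibly equal, of height at most $t\in\Z$. Let $T$ be their first common renewal time strictly after $t$. Then
\begin{enumerate}
\item[(i)] $\pr[T>t+jK\mid\cF_t]\le(1-(pq)^{2K})^j$ for all $j\in\N$;
\item[(ii)] $R(u,T)\le(T-u(2))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=Y_t^u$. Suppose that the sites $(w(1),t+i)$, $1\le i\le K$, are open and that $W=1$ at the first $K-1$ of them. These sites are the tops of $K$ consecutive levels of $w$, so $t<a(w)\le t+K$. The top of the level chosen by $w$ is therefore one of these sites, and the path jumps to it. It then climbs by unit steps to $(w(1),t+K)$, and $t+K$ is a renewal time of $u$. Given $\cF_t$, this happens for both $u$ and $v$ with probability at least $(pq)^{2K}$. Repeating the argument at times $t+K,t+2K,\dots$ gives (i).

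Up to time $T$ the path $\pi^u$ makes at most $T-u(2)$ jumps. Each starts at a site $w$ with $a(w)\le T$, and so has length at most $T-u(2)$. This gives (ii).
\end{proof}

Let $u(2)+\tau(u)$ be the first renewal time of $u$ strictly after $u(2)$. Write $o=(0,0)$, $\tau=\tau(o)$ and $\xi=\pi^o(\tau)$. By \eqref{flow} and the strong Markov property, the successive renewal points of a path form a random walk. Each step is distributed as $(\xi,\tau)$ and is independent of the $\sigma$-field at the preceding renewal time. By Lemma \ref{renewal}, $\tau$ has an exponential tail and $|\xi|\le\tau^2$. By reflection symmetry $\esp\xi=0$. On the event
\begin{equation}\label{E}
E:=\big\{(0,1),(0,2),(-1,1)\text{ closed};\ (1,1),(1,2)\text{ open};\ W_o=W_{(1,1)}=1\big\}
\end{equation}
the path $\pi^o$ visits $(1,1)$ and $(1,2)$, and $(\xi,\tau)=(1,2)$. So the constants
\[
\gamma:=\esp\tau,\qquad\sigma:=(\esp\xi^2)^{1/2}
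\]
are positive and finite. These are the constants of Theorem \ref{goal}.

\begin{corollary}\label{onepath}
\begin{enumerate}
\item[(i)] For $z\in\R^2$, the path $\theta_n^z$ converges in distribution, locally uniformly, to a standard Brownian motion from $z$.
\item[(ii)] For $t\in\Z$, $s\in\N$ and every site $u$ of height at most $t$,
\[
\esp\big[R(u,t+s)^4\mid\cF_t\big]\le C\big(s^2+(t-u(2))^8\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T_1<T_2<\cdots$ be the renewal times of $u$ strictly after $t$. Since $T_s\ge t+s$, Lemma \ref{renewal}(ii) gives
\[
R(u,t+s)\le(T_1-u(2))^2+\max_{k\le s}|\pi^u(T_k)-\pi^u(T_1)|+\max_{k\le s}(T_{k+1}-T_k)^2.
\]
The conditional fourth moments of the three terms are at most $C(1+(t-u(2))^8)$, $Cs^2$ and $s\,\esp\tau^8$, the second by Doob's inequality. This proves (ii).

For (i), apply Donsker's theorem to the walk $\pi^u(T_k)$ and change time using $(T_k-T_1)/k\to\gamma$. The displacement between renewals is bounded by the third term above, which is $o(n)$ in probability when $s=O(n^2)$.
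\end{proof}

To compare $Y^u$ with $\pi^u$ we attach to each site the box
\[
Q(v):=v+[-\tau(v)^2,\tau(v)^2]\times[0,\tau(v)].
\]
Since $h(v)\le\tau(v)$, this box contains $\Delta(v)$ and the graph of $\pi^v$ over $[v(2),a(v)]$. Let $G_n$ be the event that $\tau(v)\le n^{1/4}$ for every $v$ whose box meets $[-n^3,n^3]^2$. By translation invariance,
\begin{equation}\label{Gn}
\pr[G_n^c]\le\esp\big[(2n^3+2\tau^2+1)^2\,\mathbbm 1_{\{\tau>n^{1/4}\}}\big]\longrightarrow0.
\end{equation}
The point $(\pi^u(r),r)$ lies in the box of $v=Y^u_{\lfloor r\rfloor}$. So on $G_n$, if this point is in $[-n^3,n^3]^2$, then
\begin{equation}\label{close}
|\pi^u(r)-v(1)|\le\sqrt n\quad\text{and}\quad(r-v(2))^2\le\sqrt n.
\end{equation}

\begin{proof}[Proof of Proposition \ref{compact}]
The count in \eqref{Gn}, without the indicator, shows that almost surely each bounded set meets finitely many boxes. It then meets finitely many segments $[v,X[v]]$. For each $\ell$, the functions $[\widehat\pi]_\ell$, $\pi\in\cX_n$, therefore have a common Lipschitz constant on $[-\ell,\ell]$. By the Arzel\`a--Ascoli theorem and \eqref{metric}, $\cX_n$ is totally bounded, so its closure is compact. The closure is measurable, being the limit of $\{\pi_n^u:\|u\|_1\le k\}$ as $k\to\infty$.
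\end{proof}

\section{Coalescing Time.}\label{sec:coal}

For sites $u,v$ of height at most $t$ put
\[
\rho_t(u,v):=|u(1)-v(1)|+(t-u(2))^2+(t-v(2))^2.
\]
This section proves the following estimate. Recall from \eqref{flow} that $Y_t^u=Y_t^v$ implies $\pi^u=\pi^v$ on $[t,\infty)$.

\begin{proposition}\label{coal}
For $t\in\Z$, $s\in\N$ and all sites $u,v$ of height at most $t$,
\[
\pr\big[Y^u_{t+s}\ne Y^v_{t+s}\mid\cF_t\big]\le\frac{C\rho_t(u,v)}{\sqrt s}.
\]
\end{proposition}

It follows from an inequality for a single renewal step.

\begin{lemma}\label{step}
For $y\in\N$ let $T$ be the first positive common renewal time of $o$ and $(y,0)$, and let $D:=|\pi^{(y,0)}(T)-\pi^o(T)|$. There are $\kappa\in(0,1/4]$ and a function $g$ on $\{0,1,2,\dots\}$ with $0\le g(x)\le Cx$ such that
\[
\esp\big[e^{-\lambda g(D)-\kappa\lambda^2T}\big]\ge e^{-\lambda g(y)}\qquad\text{for all }y\in\N,\ \lambda\in(0,1].
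\]
\end{lemma}

\begin{proof}
Write $\pi^{(y,0)}(T)-\pi^o(T)=y+Z$ and $\alpha:=(1-p)^3p^4q^4$. We claim that, for all $y\in\N$,
\begin{equation}\label{three}
\esp T+\esp|Z|^3\le C,\qquad\esp Z=0,\qquad\pr[Z=-1,\,T=2]\ge\alpha.
\end{equation}
The first bound follows from Lemma \ref{renewal}. For the second, let $T_1<T_2<\cdots$ be the positive renewal times of $o$ alone. Then $T=T_N$, where $N\le T$ is an integrable stopping time of $(\cF_{T_k})_k$. Wald's identity gives $\esp\pi^o(T)=0$, and in the same way $\esp\pi^{(y,0)}(T)=y$. For the third, intersect the event $E$ of \eqref{E} with the event that $(y,1)$ and $(y,2)$ are open and $W_{(y,0)}=W_{(y,1)}=1$.

Let $\beta:=\alpha/2$. From \eqref{three} we get
\[
\esp D\le y+Cy^{-2},\qquad
\esp\sqrt D\le\sqrt y-\frac\alpha8y^{-3/2}+Cy^{-5/2},\qquad
\esp\beta^D\ge\alpha\beta^{y-1}=2\beta^y.
\]
The first inequality uses $|y+Z|\le y+Z+2|Z|^3/y^2$. The second uses $\esp Z^2\ge\alpha$ and the bound $\sqrt{|1+x|}\le1+x/2-x^2/8+C|x|^3$, valid for all real $x$, at $x=Z/y$. Now define
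\[
g(x):=x+\sqrt x+\Lambda(1-\beta^x).
\]
Then
\[
\esp g(D)-g(y)\le Cy^{-2}-\frac\alpha8y^{-3/2}-\Lambda\beta^y.
\]
The first two terms on the right have a negative sum for all but finitely many $y$. So we can fix $\Lambda>0$ such that $\esp g(D)\le g(y)$ for every $y\in\N$.

Put $\zeta:=\lambda(g(y)-g(D))-\kappa\lambda^2T$, with $\kappa\le1/4$. Since $g(y)-g(y-1)\ge1$, we have $\zeta\ge\lambda/2$ on $\{Z=-1,T=2\}$. The inequality $e^\zeta\ge1+\zeta+(\zeta^+)^2/2$ gives
\[
\esp e^\zeta\ge1-\kappa\lambda^2\,\esp T+\alpha\lambda^2/8.
\]
This is at least $1$, for all $y$ and $\lambda$, if $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coal}]
We may assume that $t=0$ and $u\ne v$, so that $\rho_0(u,v)\ge1$. Let $T_1<T_2<\cdots$ be the positive common renewal times of $u$ and $v$. Put $D_k:=|\pi^u(T_k)-\pi^v(T_k)|$, $\nu:=\inf\{k\ge1:D_k=0\}$ and $T_\infty:=\infty$. Take $\lambda=s^{-1/2}$ and
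\[
M_k:=\exp\big(-\lambda g(D_k)-\kappa\lambda^2T_k\big).
\]
By Lemma \ref{step} and the strong Markov property, $(M_{k\wedge\nu})_{k\ge1}$ is a bounded submartingale for $(\cF_{T_k})_k$. Its limit is $e^{-\kappa T_\nu/s}$, also when $\nu=\infty$. Therefore
\[
(1-e^{-\kappa})\,\pr[T_\nu>s\mid\cF_0]\le\esp[1-M_1\mid\cF_0]\le\lambda\,\esp[g(D_1)+T_1\mid\cF_0]\le C\lambda\rho_0(u,v),
\]
where the last step is Lemma \ref{renewal}. On $\{T_\nu\le s\}$ we have $Y_s^u=Y_s^v$, by \eqref{flow}.
\end{proof}

\section{Condition $I$.}\label{sec:I}

\begin{proposition}\label{condI}
The GRDF satisfies condition $I$.
\end{proposition}

\begin{proof}
Write $z_i=(x_i,t_i)$ and $\theta_n^i=\theta_n^{z_i}$, and let $\pi^i$ be the corresponding path before rescaling. Extend all paths by constants before their starting times. By \eqref{metric} it is enough to prove convergence in $C(\R)^m$, with the locally uniform topology. The sequence is tight by Corollary \ref{onepath}(i). Let $(B^1,\dots,B^m)$ be its limit along a subsequence. We say that $B^i$ and $B^j$ meet at time $r$ if $r\ge t_i\vee t_j$ and $B^i(r)=B^j(r)$.

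\medskip
\noindent\textbf{Step 1: paths that meet stay together.} Fix $i\ne j$ and $\ell,\delta,\eta>0$. Let $V$ be the open set of pairs $(f_1,f_2)$ for which there are $r\in(t_i\vee t_j,\ell)$ and $r'>r+\delta$ with
\[
|f_1(r)|<\ell,\qquad|f_1(r)-f_2(r)|<\eta,\qquad f_1(r')\ne f_2(r').
\]
Let $u,v$ be the starting sites of $\pi^i,\pi^j$, and let $s=\lfloor n^2\gamma\delta\rfloor$. Let $S$ be the first integer $t\ge u(2)\vee v(2)$ with $\rho_t(Y_t^u,Y_t^v)\le2\eta\sigma n$; it is a stopping time. Suppose that $n$ is large, $G_n$ occurs and $(\theta_n^i,\theta_n^j)\in V$. Then $S\le n^2\gamma r$ by \eqref{close}, and so $Y^u_{S+s}\ne Y^v_{S+s}$. Proposition \ref{coal}, applied on each event $\{S=t\}$ to the $\cF_t$-measurable sites $Y_t^u$ and $Y_t^v$, gives
\[
\pr[(B^i,B^j)\in V]\le\limsup_n\pr[(\theta_n^i,\theta_n^j)\in V]\le C\eta/\sqrt\delta.
\]
Let $\eta\to0$, and then $\delta\to0$ and $\ell\to\infty$. We find that almost surely $B^i$ and $B^j$ agree after any time at which they meet.

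\medskip
\noindent\textbf{Step 2: the last path is independent until it meets another.} We build $\omega$ from two independent environments $\omega'$ and $\omega''$. Let $\Sigma$ be the union of the triangles examined in $\omega'$ by the first $n^3$ jumps of each of the first $m-1$ paths. Set $\omega=\omega'$ on $\Sigma$ and $\omega=\omega''$ elsewhere. For each finite set $F$, the event $\{\Sigma=F\}$ depends only on the restriction of $\omega'$ to $F$. Summing over $F$ shows that $\omega$ has the same law as $\omega'$.

Construct $\pi^1,\dots,\pi^m$ and $G_n$ from $\omega$. Let $\pi^*$ be the path in $\omega''$ with the same starting site as $\pi^m$. The first $n^3$ jumps of $\pi^1,\dots,\pi^{m-1}$, and their triangles, are the same in $\omega$ as in $\omega'$. They are thus independent of $\pi^*$. Along a further subsequence the $m+1$ rescaled paths converge to $(B^1,\dots,B^m,B^*)$, where $B^*$ is a Brownian motion from $z_m$ independent of $(B^1,\dots,B^{m-1})$.

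Suppose that $\pi^m(r)\ne\pi^*(r)$. Then $\pi^m$ visits a site $w$ with $w(2)<r$ whose triangle meets $\Sigma$, since otherwise its jumps from below height $r$ would be the same in $\omega''$. So there is a point $(x,t)\in\Delta(w)\cap\Delta(v)$, with $v$ visited by $\pi^i$ for some $i<m$. The boxes $Q(w)$ and $Q(v)$ both contain $(x,t)$, and they contain $(\pi^m(t),t)$ and $(\pi^i(t),t)$ respectively. If $n$ is large, $G_n$ occurs, and the graph of $\pi^m$ from its start to time $r$ lies in $[-n^3/2,n^3/2]^2$, it follows that
\[
w(2)\vee v(2)\le t\le r+n^{1/4}\quad\text{and}\quad|\pi^m(t)-\pi^i(t)|\le4\sqrt n.
\]
In particular both paths have started by time $t$.

Now rescale, and take versions of the paths and of $\mathbbm 1_{G_n}$ that converge almost surely. We obtain that if $B^m(r)\ne B^*(r)$, then $B^m$ has met some $B^i$, $i<m$, by time $r$. Hence $B^m$ follows $B^*$ until it first meets one of $B^1,\dots,B^{m-1}$. By Step 1 it follows that path afterwards. The proposition follows by induction on $m$.
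\end{proof}

\section{Density of Paths and Crossing of Rectangles.}\label{sec:density}

For integers $t$ and $s\ge0$, consider the sites at which the paths of age at least $s$ are waiting at time $t$:
\[
\cO_{t,s}:=\{Y_t^u:u(2)\le t-s\},\qquad\cO^0_{t,s}:=\{v\in\cO_{t,s}:v(1)=0\}.
\]
These sets are $\cF_t$-measurable, and $\cO_{t,s}\subset\cO_{t,0}=\{v:v(2)\le t<a(v)\}$. In particular,
\begin{equation}\label{lag}
\pr[(0,t-k)\in\cO_{t,s}]\le\pr[h(o)>k]\le\pr[\tau>k],\qquad k\ge0.
\end{equation}

\begin{lemma}\label{density}
We have $\esp|\cO^0_{t,s}|\le C/\sqrt{s+1}$.
\end{lemma}

\begin{proof}
The case $s=0$ follows from \eqref{lag}, so we may take $t=s\ge1$. By \eqref{flow}, each $v\in\cO^0_{s,s}$ equals $Y_s^w$ for some $w\in\cO_{0,0}$. By horizontal translation invariance, the expected number of $w\in\cO_{0,0}$ with $Y_s^w(1)=0$ equals $\esp|\cO^0_{0,0}|$, which is finite. So for each $v$ we can choose such a $w$ with $w(1)$ maximal. The site $w^+:=(w(1)+1,0)$ also belongs to $\cO_{0,0}$, and hence $Y_s^{w^+}\ne Y_s^w$. Translating $w$ to the vertical axis gives
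\begin{align*}
\esp|\cO^0_{s,s}|&\le\sum_w\pr\big[w\in\cO_{0,0},\ Y_s^w(1)=0,\ Y_s^w\ne Y_s^{w^+}\big]\\
&=\sum_{k\ge0}\pr\big[(0,-k)\in\cO_{0,0},\ Y_s^{(0,-k)}\ne Y_s^{(1,0)}\big]
\le\sum_{k\ge0}\pr[\tau>k]\,\frac{C(1+k^2)}{\sqrt s},
\end{align*}
by Proposition \ref{coal} and \eqref{lag}. The last sum is at most $C/\sqrt s$.
\end{proof}

A path \emph{crosses} a rectangle if its graph meets both vertical sides, in either order.

\begin{proposition}\label{cross}
For $b,N\in\N$, the probability that some path of $\cX$ crosses $[0,b]\times[0,N]$ is at most $CN^{3/2}b^{-3}$.
\end{proposition}

\begin{proof}
Let $j$ range over the integers $j\ge0$ with $2^j\le2N$. Put $b_j:=\frac b{100}(2^j/N)^{1/16}$, so that $\sum_j2b_j<b$. For $t\in2^j\Z\cap[0,N]$ and $v\in\cO_{t,2^j-1}$, write $R_v:=R(v,t+2^{j+1})$. Call the triple $(j,t,v)$ \emph{bad} if $R_v>b_j$ and the interval $[v(1)-R_v,v(1)+R_v]$ meets $[0,b]$.

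Suppose that $\pi^u$ crosses the rectangle. Let $t_0:=u(2)\vee0$, and let $t_{j+1}$ be the least multiple of $2^{j+1}$ strictly greater than $t_j$. Then $2^j\le t_{j+1}-t_j\le2^{j+1}$, so $t_j\ge t_0+2^j-1$ and $v_j:=Y^u_{t_j}\in\cO_{t_j,2^j-1}$. Also, $t_j\le N$ implies $2^j\le2N$. During $[t_j,t_{j+1}]$ the path stays in the interval attached to $(j,t_j,v_j)$. The intervals with $t_j\le N$ therefore cover $[0,b]$. Since $\sum_j2b_j<b$, one of these triples is bad.

It remains to bound the expected number of bad triples. Fix $j$ and $t$. Conditioning on $\cF_t$ and using Corollary \ref{onepath}(ii), Lemma \ref{density} and \eqref{lag}, we get
\[
\esp\sum_{v\in\cO^0_{t,2^j-1}}R_v^4\le C\,4^j\,2^{-j/2}+C\sum_{k\ge0}k^8\,\pr[\tau>k]\le C\,2^{3j/2}.
\]
By horizontal translation invariance, the expected number of $v$ for which $(j,t,v)$ is bad is at most
\[
\esp\sum_{v\in\cO^0_{t,2^j-1}}(b+1+2R_v)\mathbbm 1_{\{R_v>b_j\}}
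\le4b\,\esp\sum_{v\in\cO^0_{t,2^j-1}}\frac{R_v^4}{b_j^4}\le Cb^{-3}N^{1/4}\,2^{5j/4}.
\]
There are at most $3N2^{-j}$ values of $t$. The total is thus at most $Cb^{-3}N^{5/4}\sum_j2^{j/4}\le Cb^{-3}N^{3/2}$.
\end{proof}

After rounding and translating, the proposition gives, for every rectangle in $\R^2$ of width $b>0$ and height $\delta>0$,
\begin{equation}\label{crossn}
\limsup_{n\to\infty}\pr[\text{some path of $\cX_n$ crosses the rectangle}]\le C\delta^{3/2}b^{-3}.
\end{equation}

\section{Condition $A$.}\label{sec:A}

\begin{proposition}\label{condA}
The GRDF satisfies condition $A$.
\end{proposition}

\begin{proof}
Fix $\ell\in\N$, and write $\epsilon=1/\ell$, $J=[-\ell,\ell+1]$ and $[x]=[x]_\ell$. We use the grid
\[
\Gamma:=\big(\eta\Z\cap[-M-1,M+1]\big)\times\big(\delta\Z\cap J\big),
\]
where $M>\ell$ is an integer and $\delta,\eta\le\epsilon/3$ are reciprocals of integers.

\medskip
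\noindent\textbf{Step 1: choice of the grid.} We choose $M$, $\delta$ and $\eta$, in this order, so that each of the following events has probability at least $1-\epsilon$ for all large $n$.
\begin{enumerate}
\item[(a)] No path of $\cX_n$ crosses $[\ell,M]\times J$ or $[-M,-\ell]\times J$.
\item[(b)] For each $\pi\in\cX_n$, the function $[\widehat\pi]$ oscillates by at most $2\epsilon$ on every subinterval of $J$ of length $3\delta$.
\item[(c)] If $t\in\delta\Z\cap J$, and $\pi\in\cX_n$ starts by time $t-\delta$ and has $|\pi(t)|\le M$, then $\pi=\theta_n^{(x,t)}$ on $[t+\delta,\infty)$ for some $x$ with $(x,t)\in\Gamma$.
\end{enumerate}

For (a), take $M$ large and use \eqref{crossn}.

If (b) fails, some path crosses a rectangle $[i\epsilon,(i+1)\epsilon]\times[k\delta,(k+4)\delta]$, where $i,k$ are integers with $|i\epsilon|\le\ell$ and $k\delta\in J$. For fixed $\ell$ there are $O(1/\delta)$ such rectangles, and \eqref{crossn} gives the bound $O(\delta^{3/2})$ for each. So it is enough to take $\delta$ small.

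For (c), fix $t$ and put $t'=\lfloor n^2\gamma t\rfloor$ and $s=\lfloor n^2\gamma\delta\rfloor$. If $\pi=\pi_n^u$ is as in (c), then $v=Y^u_{t'}$ belongs to $\cO_{t',s}$. On $G_n$, for large $n$, \eqref{close} gives
\begin{equation}\label{window}
|v(1)|\le(M+1)\sigma n,\qquad(t'-v(2))^2\le\sqrt n.
\end{equation}
To each site $v$ of height at most $t'$ that satisfies \eqref{window}, assign a nearest site $w$ of the form $(\lfloor n\sigma x\rfloor,t')$ with $(x,t)\in\Gamma$. Then $\rho_{t'}(v,w)\le2\eta\sigma n$ for large $n$. Condition on $\cF_{t'}$ and apply Proposition \ref{coal} and Lemma \ref{density}. The expected number of $v\in\cO_{t',s}$ that satisfy \eqref{window} and have $Y^v_{t'+s}\ne Y^w_{t'+s}$ is at most
\[
\frac{CMn}{\sqrt s}\cdot\frac{C\eta n}{\sqrt s}\le\frac{CM\eta}{\delta}.
\]
Summing over $t$, we see that (c) fails with probability at most $\pr[G_n^c]+C\ell M\eta/\delta^2$. So it is enough to take $\eta$ small.

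\medskip
\noindent\textbf{Step 2: approximation.} Suppose that $n$ is large and that (a), (b) and (c) hold. Let $\pi\in\cX_n$ start at time $t_0$. We find $z\in\Gamma$ such that the path $\theta=\theta_n^z$ and its starting time $t_\theta$ satisfy
\begin{equation}\label{match}
\big|[t_0]-[t_\theta]\big|\le\epsilon,\qquad\big|[\widehat\pi]-[\widehat\theta\,]\big|\le4\epsilon\ \text{ on }[-\ell,\ell].
\end{equation}

If $t_0>\ell$, take $z=(x,\ell+1)$ with $x$ within $\eta$ of $[\pi(t_0)]$. Both extended paths are constant on $[-\ell,\ell]$, and \eqref{match} holds.

If $t_0\le\ell$, let $t$ be the multiple of $\delta$ with $[t_0]+\delta\le t<[t_0]+2\delta$. We take $z$ at time $t$. Then $[t_0]\le t_\theta\le t$, which gives the first bound in \eqref{match}. There are two cases.

If $\pm\pi(t)>M$, take $z=(\pm(M+1),t)$. By (a), both $[\widehat\pi]$ and $[\widehat\theta\,]$ equal $\pm\ell$ throughout $[-\ell,\ell]$.

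If $|\pi(t)|\le M$, take the point $z$ given by (c). The two paths agree from time $t+\delta$ on. By (b), their truncations differ by at most $4\epsilon$ between times $[t_0]$ and $t+\delta$. Both are constant between times $-\ell$ and $[t_0]$. So \eqref{match} holds in this case too.

By \eqref{metric} and \eqref{match}, every path of $\cX_n$, and hence of its closure, is within $6\epsilon$ of the finite subset $\{\theta_n^z:z\in\Gamma\}$. Thus, for all large $n$,
\[
\pr\big[d_\cH(\overline{\cX}_n,\{\theta_n^z:z\in\Gamma\})>6/\ell\big]\le3/\ell.
\]
Since $\ell$ is arbitrary, condition $A$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{goal}]
Combine Lemma \ref{criterion} with Propositions \ref{condI} and \ref{condA}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bmsv}
Samir Belhaouari, Thomas Mountford, Rongfeng Sun, and Glauco Valle.
\newblock Convergence results and sharp estimates for the voter model interfaces.
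\newblock {\em Electronic Journal of Probability}, 11:768--801, 2006.

\bibitem{bgs}
Nathana\"el Berestycki, Christophe Garban, and Arnab Sen.
\newblock Coalescing Brownian flows: a new approach.
\newblock {\em The Annals of Probability}, 43(6):3177--3215, 2015.

\bibitem{bgst}
Matthias Birkner, Nina Gantert, and Sebastian Steiber.
\newblock Coalescing directed random walks on the backbone of a $1+1$-dimensional oriented percolation cluster converge to the Brownian web.
\newblock arXiv:1812.03733.

\bibitem{cv}
Cristian Coletti and Glauco Valle.
\newblock Convergence to the Brownian web for a generalization of the drainage network model.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 50(3):899--919, 2014.

\bibitem{csst}
David Coupier, Kumarjit Saha, Anish Sarkar, and Viet Chi Tran.
\newblock The 2d-directed spanning forest converges to the Brownian web.
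\newblock {\em The Annals of Probability}, 49(1):435--484, 2021.

\bibitem{finr}
Luiz Renato Fontes, Marco Isopi, Charles M. Newman, and Krishnamurthi Ravishankar.
\newblock The Brownian web: characterization and convergence.
\newblock {\em The Annals of Probability}, 32(4):2857--2883, 2004.

\bibitem{nrs}
Charles M. Newman, Krishnamurthi Ravishankar, and Rongfeng Sun.
\newblock Convergence of coalescing nonsimple random walks to the Brownian web.
\newblock {\em Electronic Journal of Probability}, 10:21--60, 2005.

\bibitem{rss}
Rahul Roy, Kumarjit Saha, and Anish Sarkar.
\newblock Random directed forest and the Brownian web.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 52(3):1106--1143, 2016.

\bibitem{sss}
Emmanuel Schertzer, Rongfeng Sun, and Jan M. Swart.
\newblock The Brownian web, the Brownian net, and their universality.
\newblock arXiv:1506.00724.

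\bibitem{vz}
Glauco Valle and Leonel Zuazn\'abar.
\newblock A version of the random directed forest and its convergence to the Brownian web.
\newblock arXiv:1704.05555.

\end{thebibliography}

\end{document}
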